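# Approximation Schemes for General Matching Queues with Heterogeneous Abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider dynamic matching with Poisson arrivals and abandonment, where $n$ types of agents wait in queues and any number of further types must be matched on arrival. AmaniHamedani, Aouad and Saberi (STOC 2025) gave a fully polynomial-time approximation scheme (FPTAS) for constant $n$. It requires that only one side of a bipartite market waits and that all queues share one abandonment rate. They left heterogeneous rates and non-bipartite networks open.

We settle both questions with an FPTAS for arbitrary compatibility graphs and arbitrary abandonment rates. It runs in time $(n/\varepsilon)^{O(n)}$ times a fixed polynomial in the input size, whereas the earlier exponent was quadratic in $n$. It approximates the match rate of every edge simultaneously, so it covers both cost-throughput targets and reward maximization. For cost-throughput targets in one-sided markets, we reduce the leading factor to $(1/\varepsilon)^{O(n)}$. Under Gap-ETH, the exponent cannot be sublinear in $n$.

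## 1 Introduction

Participants in a matching market rarely share the same patience. Transplant candidates deteriorate at very different speeds, and some drivers log off much sooner than others. In many markets, such as kidney exchange and ride pooling, both parties to a match can also wait. A platform must then decide when to match, as well as whom.

The standard model has Poisson arrivals and exponential patience (Collina et al. 2020, Aouad and Sarıtaç 2022). Most algorithms for it lose a constant factor. The exception is the scheme of AmaniHamedani, Aouad and Saberi (2025), henceforth AAS, which is near-optimal when a constant number of supplier types wait, all with the same abandonment rate. This paper shows that a constant number of queues is the only assumption needed.

**Problem formulation.** There are $n$ *queues*. Agents of type $i\in[n]$ arrive according to a Poisson process of rate $\lambda_i>0$. Each abandons after a hidden exponential patience time of rate $\mu_i>0$. There are also $m$ *customer* types. Type-$j$ customers arrive at rate $\gamma_j>0$ and leave unless matched at once. All of these primitives are independent, and the system starts empty.

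The set $E$ of allowed matches consists of *customer edges* $\{i,j\}$ and *pair edges* $\{i,i'\}$ between queues, where $i=i'$ is allowed. A network with no pair edges is *one-sided*. The model of AAS is the one-sided case with $\mu_1=\dots=\mu_n$.

A policy $\pi$ is non-anticipating and may randomize. It may match or discard waiting agents at any time; discarding an agent just means ignoring it from then on. Let $x^\pi_e(T)$ be the expected number of matches on edge $e$ by time $T$, divided by $T$. Given costs $c_e\ge0$, the cost and throughput rates are
$$c(\pi)=\limsup_{T\to\infty}\sum_e c_e\,x^\pi_e(T),\qquad \tau(\pi)=\liminf_{T\to\infty}\sum_e x^\pi_e(T).$$
A target $(c^*,\tau^*)$ is *attainable* if some policy has $c(\pi)\le c^*$ and $\tau(\pi)\ge\tau^*$. Given nonnegative edge rewards, the reward rate is the weighted version of $\tau(\pi)$. All data are rational, and $|\mathcal I|$ is their encoding length.

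### 1.1 Uniform versus Heterogeneous Abandonment

AAS track *short* queues exactly and treat *long* queues statically. What makes a queue long is its load $\rho_i=\lambda_i/\mu_i$. Under a common abandonment rate, long queues also have much larger arrival rates, so the traffic of short queues barely disturbs them. The rounding in AAS relies on this fact.

With heterogeneous rates, load and speed are unrelated. A queue with $(\lambda,\mu)=(10^6,10^6)$ is short and fast, while one with $(\lambda,\mu)=(1,10^{-6})$ is long and slow. Pair edges add a second difficulty. A slow agent can wait for an extremely rare state of a fast queue, so states of tiny probability may carry all the matches of an edge.

### 1.2 Preview of Our Main Results and Techniques

Throughout, $\varepsilon\in(0,1/2]$.

> **Theorem 1.** For any network and any abandonment rates, each of the following can be computed in time $(n/\varepsilon)^{O(n)}\cdot\mathrm{poly}(|\mathcal I|)$:
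>
> (a) given an attainable target $(c^*,\tau^*)$, a policy with $c(\pi)\le c^*$ and $\tau(\pi)\ge(1-\varepsilon)\tau^*$;
>
> (b) given nonnegative edge rewards, a policy earning at least a $1-\varepsilon$ fraction of the optimal reward rate.

> **Theorem 2.** For one-sided networks with arbitrary abandonment rates, task (a) can be solved in time $(1/\varepsilon)^{O(n)}\cdot\mathrm{poly}(|\mathcal I|)$.

| | Network | Abandonment rates | Running time |
|---|---|---|---|
| AAS, Theorem 1 | one-sided | equal | $\mathrm{poly}\big((n/\varepsilon)^{n^2}m^n\lvert\mathcal I\rvert\big)$ |
| Theorem 1 | any graph | arbitrary | $(n/\varepsilon)^{O(n)}\,\mathrm{poly}(\lvert\mathcal I\rvert)$ |
| Theorem 2 | one-sided | arbitrary | $(1/\varepsilon)^{O(n)}\,\mathrm{poly}(\lvert\mathcal I\rvert)$ |

For fixed $\varepsilon$, Theorem 2 remains polynomial up to $n=O(\log|\mathcal I|)$ queues. Proposition 2 shows that its exponent is optimal in $n$ under Gap-ETH.

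**The Token LP.** We replace each long queue by a small population of *tokens*. A token expires at the same rate as an agent, but a match consumes it only with a small probability. This keeps the timescale of every queue while making its load small. To show that the resulting linear program (LP) captures all policies, we track a random sample of the agents and add independent Poisson noise to its size.

**Token Rounding.** Our policy simulates the token process and asks the real queues to follow it. An exponential supermartingale shows that a long queue is rarely empty, however bursty the requests are.

**Related literature.** For general networks, Arnosti et al. (2026) obtain half of the omniscient reward, which is tight for that benchmark. To our knowledge, no better guarantee against the optimal policy was known there, even for constant $n$. For one-sided networks, see Kessel et al. (2022), Patel and Wajc (2024), and the $(1-1/\mathrm e+\Omega(1))$-approximation of AmaniHamedani et al. (2024). He et al. (2026) give asymptotically optimal policies for high-volume markets. Yan and Varma (2026) show that, when $n$ is unbounded, the optimal throughput has no PTAS unless P = NP.

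From AAS we borrow the distinction between short and long queues, the use of an occupancy-measure LP, and couplings with simulated agents. Tokens resemble the probabilistic counters of Morris (1978) and the Markov chain approximations of Kushner and Dupuis (2001). Following a simulated LP process appears in Hong et al. (2023), and exponential drift arguments appear in Hajek (1982).

### 1.3 Additional Notation and Terminology

Vector inequalities are coordinatewise, $\mathbf 1_i$ is a unit vector, and $|k|=\sum_i k_i$. A vector $x\ge0$ is *achievable* if $\liminf_{r} x^\pi(T_r)\ge x$ for some policy $\pi$ and some sequence $T_r\to\infty$. By passing to a limit point, any attainable target has an achievable $x$ with $c\cdot x\le c^*$ and $|x|\ge\tau^*$.

For a customer type $j$, write $\lambda_j=\gamma_j$ and $\mu_j=\infty$. For any edge $e=\{i,i'\}$, define
$$\mathrm{cap}(e)=\min\Big\{\lambda_i,\ \lambda_{i'},\ \frac{\lambda_i\lambda_{i'}}{\min\{\mu_i,\mu_{i'}\}}\Big\}.$$
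Suppose $\mu_i\le\mu_{i'}$. The *single-edge policy* for $e$ stores at most one type-$i$ agent, matches it to the next type-$i'$ arrival, and discards everyone else. This is a two-state chain, so its long-run match rate is
$$r_e=\frac{\lambda_i\lambda_{i'}}{\lambda_i+\lambda_{i'}+\mu_i}\ \ge\ \frac{\mathrm{cap}(e)}3 .\tag{1}$$
The formula also holds when $i=i'$.

Finally, for an integer $h\ge1$ chosen later, set
$$a=\frac1{\lceil 20/\varepsilon\rceil},\qquad \eta=\frac{a^3}{32n^5},\qquad \kappa=\frac h{a^3},\qquad \delta=\exp(-\kappa a^2/4).$$

## 2 New Linear Programming Relaxation: The Token LP

### 2.1 Balanced Networks

We first remove the edges on which one endpoint is far slower than the other. A network is *balanced* if every pair edge $\{i,i'\}$ satisfies
$$\max\{\lambda_{i'},\mu_{i'}\}\ge\eta\lambda_i\tag{2}$$
for both orderings of its endpoints. One-sided networks are trivially balanced.

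Given an instance $\mathcal I$, construct $\mathcal I'$ in two steps.

1. Replace each pair edge $e=\{i,i'\}$ violating (2) by a customer edge $\{i',j_e\}$, where $j_e$ is a new customer type of rate $a\lambda_i/n$.
2. Multiply the arrival rate of every queue by $1-a$.

The result is balanced, and its edges correspond to those of $\mathcal I$. Any policy for $\mathcal I'$ can be run in $\mathcal I$ with the same match rates: split the type-$i$ arrivals at random, and let some of them play the customers $j_e$. Appendix A.1 proves an approximate converse.

**Lemma 1.** *If $x$ is achievable in $\mathcal I$, then $(1-3a)x$ is achievable in $\mathcal I'$.*

From now on, the network is balanced unless stated otherwise.

### 2.2 Formulation

Queue $i$ is *short* if $\rho_i\le\kappa$ and *long* otherwise. Define
$$(p_i,\alpha_i)=\begin{cases}(1,\ \lambda_i)&\text{if $i$ is short},\\ \big(\kappa/\rho_i,\ (1+a)\kappa\mu_i\big)&\text{if $i$ is long},\end{cases}\qquad \kappa_i=\frac{\alpha_i}{\mu_i}.$$
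In both cases,
$$\lambda_i\le \frac{\alpha_i}{p_i}\le2\lambda_i,\qquad \min\{1,\rho_i\}\le\kappa_i\le2\kappa\min\{1,\rho_i\}.\tag{3}$$

Type-$i$ tokens arrive at rate $\alpha_i$, and each expires at rate $\mu_i$. A *request* on edge $e$ points at one distinct token for each queue endpoint of $e$. Let $s_e\in\mathbb N^n$ count these endpoints, with multiplicity. Each type-$i$ token pointed at is consumed independently with probability $p_i$. Let $q_e(\xi)$ be the probability that the vector of consumed tokens is $\xi\le s_e$.

For a cap $N\le\infty$, the *Token LP* has states $k\in\mathbb N^n$ with $|k|\le N$. Its nonnegative variables are time fractions $z_k$, admission flows $u_{k,i}$, discard flows $d_{k,i}$, and request flows $y_{k,e}$. The constraints are:

- **(L1)** $\sum_k z_k=1$.
- **(L2)** $u_{k,i}\le\alpha_iz_k$, and $\sum_{e\ni j}y_{k,e}\le\gamma_jz_k$ for each customer type $j$.
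- **(L3)** $u_{k,i}=0$ if $|k|=N$; $d_{k,i}=0$ if $k_i=0$; and $y_{k,e}=0$ unless $k\ge s_e$.
- **(L4)** Inflow equals outflow at every state. Here state $k$ sends $u_{k,i}$ to $k+\mathbf 1_i$, sends $\mu_ik_iz_k+d_{k,i}$ to $k-\mathbf 1_i$, and sends $q_e(\xi)y_{k,e}$ to $k-\xi$.

Write $Y_e=\sum_ky_{k,e}$. Let $\mathcal P_N$ be the set of vectors $x$ with $0\le x\le Y$ for some feasible solution. This set is convex and down-closed, and for finite $N$ it is a closed polyhedron.

**The token chain.** The *idle solution* has $z_k\propto\prod_i\kappa_i^{k_i}/k_i!$, admits every token while $|k|<N$, and has $d=y=0$. It is feasible by detailed balance. To *smooth* a solution, take $1-a$ times it plus $a$ times the idle solution.

In a smoothed solution, dividing the flows out of each state $k$ by $z_k>0$ gives the rates of an irreducible Markov chain, the *token chain*. It does not explode, because arrivals have bounded rate and every other jump lowers $|k|$. An irreducible non-explosive chain converges to any probability vector that solves its balance equations (Norris 1997, Theorems 3.5.3 and 3.6.2). Hence its limiting distribution is $z$.

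### 2.3 From Policies to Tokens

**Lemma 2.** *For every policy $\pi$ and horizon $T$, we have $(1-2a)\,x^\pi(T)\in\mathcal P_\infty$.*

**Proof.** Run $\pi$ until time $T$ and then discard all waiting agents. Process simultaneous operations one at a time. An arriving agent joins its queue first, and the match of an arriving customer precedes any other operation at that instant.

Independently of the run, *mark* each type-$i$ agent with probability $p_i$. For each long $i$, also create an independent stationary population of *dummies*, which arrive at rate $a\kappa\mu_i$ and each leave at rate $\mu_i$. At any fixed time, their number is Poisson with mean $a\kappa$. Let $X_i$ count the marked waiting agents and the dummies of type $i$.

The initial and final values of $X$ have the same law. Therefore the expected transition counts of $X$, divided by $T$, are balanced at every state. Let $z_k$ be the expected fraction of time spent in state $k$. Arrivals contribute the flow $u_{k,i}=\alpha_iz_k$, and abandonments contribute $\mu_ik_iz_k$. Discards of marked agents are discard flows.

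It remains to account for matches. Let $w_{k,e}$ be the expected number of matches on $e$ *after* which $X=k$, divided by $T$. Set $w_{k,e}=0$ for $k\notin\mathbb N^n$. Given the run, the marks of the matched agents are independent of the state after the match. So matches on $e$ send flow exactly $q_e(\xi)\,w_{k-\xi,e}$ from $k$ to $k-\xi$. Define
$$y_{k,e}=\min\{w_{k-\xi,e}:\ q_e(\xi)>0\}.$$
This vanishes unless $k\ge s_e$. Route the excess flow $q_e(\xi)(w_{k-\xi,e}-y_{k,e})\ge0$ from $k$ to $k-\xi$ as discards, one token at a time. Then (L1), (L3) and (L4) hold. For (L2), note that
$$\sum_{e\ni j}y_{k,e}\le\sum_{e\ni j}\sum_\xi q_e(\xi)\,w_{k-\xi,e}\le\gamma_jz_k .$$
The last step holds because the middle term counts matched type-$j$ customers who find $X=k$ on arrival.

We now bound $Y_e$ from below. Let $\varphi$ be the law of the dummy vector at a fixed time. Conditioning on the run and the marks shows that $w_{\cdot,e}$ is a nonnegative combination of translates of $\varphi$, with total weight $x^\pi_e(T)$. A minimum of sums is at least the sum of the minima, so
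$$Y_e\ \ge\ x^\pi_e(T)\sum_{k\in\mathbb Z^n}\ \min_{\xi:\,q_e(\xi)>0}\varphi(k-\xi).$$
The short coordinates of $\xi$ are deterministic, so we may translate them away. At most three nonzero shifts remain, with total length at most 4.

By unimodality, the total variation distance between a Poisson law and its unit shift equals its largest atom. Since $a\kappa\ge a^{-2}$ is an integer, Stirling's bound makes this atom at most $(2\pi a\kappa)^{-1/2}\le a/2$. Finally,
$$\min_\xi\varphi(k-\xi)\ge\varphi(k)-\sum_\xi\big(\varphi(k)-\varphi(k-\xi)\big)^+.$$
Summing over $k$ gives at least $1-4\cdot a/2=1-2a$. ∎

### 2.4 Bounding the Number of Tokens

Set $N=6n\kappa$ and $\mathcal P=\mathcal P_N$. The Token LP then has $\binom{N+n}{n}\le(20\kappa)^n$ states.

**Lemma 3.** $(1-2a)\,\mathcal P_\infty\subseteq\mathcal P$.

The proof is in Appendix A.2. We cap the *total* number of tokens because overflow then has probability exponentially small in $n$, which absorbs all polynomial losses in $n$. Since $\mathcal P$ is closed and down-closed, Lemmas 2 and 3 give
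$$(1-4a)\,x\in\mathcal P\quad\text{for every achievable }x.\tag{4}$$

## 3 FPTAS for a Constant Number of Queues

We prove a stronger statement than Theorem 1, which approximates the whole set of achievable vectors.

**Proposition 1.** *For any instance, balanced or not, let $\mathcal P$ be the polyhedron of the Token LP of $\mathcal I'$ with $h=\lceil\log_2(12|E|/(a^2\eta))\rceil$.*

*(i) If $x$ is achievable, then $(1-\varepsilon)x\in\mathcal P$.*

*(ii) Given $x\in\mathcal P$ and an LP solution certifying it, one can compute, in time polynomial in their size, a policy $\pi$ with*
$$(1-\varepsilon)x\le\liminf_{T\to\infty} x^\pi(T)\le\limsup_{T\to\infty} x^\pi(T)\le x.$$

### 3.1 Token Rounding

The policy takes a smoothed solution and maintains a token vector $X$, initially zero. For a short queue, the tokens are the admitted real agents. For a long queue, the policy simulates token arrivals and expirations itself. The real agents of a long type $i$ all join a separate pool, whose size we denote by $L_i$. Let $\beta=1-5a$.

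> **Token Rounding**, in state $X=k$:
>
> 1. Admit an arriving type-$i$ token with probability $u_{k,i}/(\alpha_iz_k)$. Discard a type-$i$ token at rate $d_{k,i}/z_k$.
> 2. When a type-$j$ customer arrives, issue at most one request, choosing $e\ni j$ with probability $y_{k,e}/(\gamma_jz_k)$. On each pair edge $e$, issue requests at rate $y_{k,e}/z_k$.
> 3. Process the queue endpoints of a request one at a time. A short endpoint takes an agent from its queue. A long endpoint $i$ makes a *draw*, using two independent coins:
>    - with probability $p_i$, it consumes a token;
>    - with probability $\beta$, it is *live* and takes an agent from the pool, if there is one.
> 4. The request *succeeds* if every queue endpoint obtained an agent. Agents that were taken but are not matched are discarded.

We specify later which successful requests become matches; this choice affects neither $X$ nor $L$. The process $X$ is exactly the token chain, so requests on $e$ have long-run rate $Y_e$. A draw is *dry* if it finds $L_i=0$. A request succeeds whenever all its draws are live and none is dry.

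### 3.2 Long Queues Are Rarely Empty

Let $\mathcal H$ record the arrival times of all customers, together with the arrival and patience times of all agents of short types. A *window* for a long queue $i$ is an interval $[T-1/\mu_i,\,T]$ with $T\ge3/\mu_i$.

**Lemma 4.** *Fix a long queue $i$, a realization of $\mathcal H$, and a window $W$. The probability that $L_i$ equals $0$ at some time in $W$ is at most $\delta$. The expected number of dry draws at $i$ during $W$ is at most $\delta\rho_i$.*

**Proof.** We drop the index $i$. Let $b=pa(1+2a)\le2a$ and $\theta(t)=\exp(-\mu(T-t))$. For $t\le T$, define
$$\Phi(t)=(1+a\theta)^{X(t)}\,(1-b\theta)^{L(t)}\exp(\kappa a^2\theta).$$
The arrivals, lifetimes and coins of this queue and its tokens are independent of $\mathcal H$. Using $\theta'=\mu\theta$ and $p\lambda=\kappa\mu$, we obtain the following contributions to the drift of $\Phi$, each divided by $\Phi$.

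| Source | Contribution |
|---|---|
| passage of time | $\mu X\frac{a\theta}{1+a\theta}-\mu L\frac{b\theta}{1-b\theta}+\kappa\mu a^2\theta$ |
| token expirations | $-\mu X\frac{a\theta}{1+a\theta}$ |
| real abandonments | $\mu L\frac{b\theta}{1-b\theta}$ |
| token admissions | at most $\kappa\mu a(1+a)\theta$ |
| real arrivals | $-\lambda b\theta=-\kappa\mu a(1+2a)\theta$ |

These sum to at most zero. Discarding a token lowers $\Phi$. A draw that is not dry multiplies $\Phi$ in expectation by
$$\Big(1-\frac{pa\theta}{1+a\theta}\Big)\Big(1+\frac{\beta b\theta}{1-b\theta}\Big)\le1.$$
To see the inequality, note that $\beta(1+a)(1+2a)\le1-2a\le1-b$, and hence $\beta b/(1-b)\le pa/(1+a)$. A dry draw contributes only the first factor, which is at most $1-pa/3$ during $W$.

Thus $\Phi$ is a nonnegative local supermartingale, and so a supermartingale. We have $\Phi(0)\le\exp(\kappa a^2/\mathrm e^3)$. Whenever $L=0$ during $W$,
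$$\Phi\ge\exp(\kappa a^2/\mathrm e)\ge\Phi(0)/\delta.$$
The maximal inequality for nonnegative supermartingales gives the first claim.

Each dry draw in $W$ lowers $\Phi$ by at least $(pa/3)\,\Phi(0)/\delta$ in conditional expectation. The total expected decrease is at most $\Phi(0)$. So the expected number of such draws is at most $3\delta/(pa)=3\delta\rho/(\kappa a)\le\delta\rho$. ∎

**Lemma 5.** *The long-run rate of dry draws at a long queue $i$ is at most $\delta\lambda_i$. The long-run rate of dry draws on an edge $e$ is at most $12\delta r_e/\eta$.*

**Proof.** The first claim follows by summing Lemma 4 over consecutive windows.

For the second, let $e=\{i,i'\}$ with $i$ long. Since $\rho_i\ge1$, we have $\mathrm{cap}(e)=\min\{\lambda_i,\lambda_{i'}\}$. Let $f$ be the rate of dry draws at $i$ made by requests on $e$. We know that $f\le\delta\lambda_i$, and we show that $f\le2\delta\lambda_{i'}/\eta$.

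- If $i'$ is a customer type, each of its arrivals after time $2/\mu_i$ finds $L_i=0$ with probability at most $\delta$.
- If $\lambda_{i'}\ge\eta\lambda_i$, the bound $f\le\delta\lambda_i$ suffices.
- Otherwise, (2) gives $\mu_{i'}\ge\eta\lambda_i>\lambda_{i'}$, so $i'$ is short. Each request on $e$ then removes a distinct type-$i'$ agent during its patience interval. After time $2/\mu_i$, an interval of length $\ell$ is covered by at most $1+\mu_i\ell$ windows. Lemma 4 and $\mu_i\le\lambda_i$ give $f\le\lambda_{i'}\,\delta\,(1+\mu_i/\mu_{i'})\le2\delta\lambda_{i'}/\eta$.

Hence $f\le2\delta\,\mathrm{cap}(e)/\eta$. Sum over the endpoints of $e$ and apply (1). ∎

### 3.3 Proofs of Proposition 1 and Theorem 1

**Proof of Proposition 1.** Part (i) follows from Lemma 1 and (4), since $(1-3a)(1-4a)\ge1-\varepsilon$.

For part (ii), we work in $\mathcal I'$. Smooth the given solution, so that $Y\ge(1-a)x$. Call an edge *thin* if $x_e\le ar_e/|E|$. At time zero, choose one of the following policies at random.

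- For each thin edge $e$, with probability $x_e/r_e$, run the single-edge policy for $e$.
- With the remaining probability, which is at least $1-a$, run Token Rounding. Turn a successful request on a non-thin edge $e$ into a match with probability $(1-a)x_e/Y_e$. Make no matches on thin edges.

A thin edge receives rate exactly $x_e$. Any other edge receives at most $x_e$. By Lemma 5, it receives at least
$$(1-a)\Big((1-a)\beta^2x_e-\frac{12\delta r_e}{\eta}\Big)\ge(1-13a)\,x_e\ge(1-\varepsilon)x_e.$$
Here we used $r_e<|E|x_e/a$ and $\delta\le2^{-h}\le a^2\eta/(12|E|)$. ∎

**Proof of Theorem 1.** Apply Proposition 1 with accuracy $\varepsilon/2$. For (a), find $x\in\mathcal P$ with $c\cdot x\le c^*$ and $|x|\ge(1-\varepsilon/2)\tau^*$. For (b), maximize the reward over $\mathcal P$. Part (i) shows that the first LP is feasible and that the second has value at least $1-\varepsilon/2$ times the optimum. Part (ii) converts either solution into the required policy.

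The LP has size $(20\kappa)^n\,\mathrm{poly}(|\mathcal I|,1/\varepsilon)$, where $\kappa=O(\varepsilon^{-3}\log(n|E|/\varepsilon))$. Since $(\ln M)^n\le n!\,M$ for all $M\ge1$, the total running time is $(n/\varepsilon)^{O(n)}\mathrm{poly}(|\mathcal I|)$. ∎

## 4 A Faster Scheme for One-Sided Networks

The logarithm in $\kappa$ was needed only to protect edges with very small rates. In one-sided networks we avoid it by rerouting the customers of lightly used long queues. The case distinction on $g_j$ below adapts the contentious customer types of AAS.

**Proof of Theorem 2.** Take $h=1/a$, so that $\kappa=a^{-4}$ and $\delta\le a^4$. The LP has $(1/\varepsilon)^{O(n)}$ states. By (4), we can find $x^0\in\mathcal P$ with $c\cdot x^0\le c^*$ and $|x^0|\ge(1-4a)\tau^*$. Smooth the solution, and put $x=(1-a)x^0$ and $x_i=\sum_jx_{ij}$.

**Policy.** Run Token Rounding, and independently *select* each request on $e$ with probability $x_e/Y_e$. Call a long queue *light* if $x_i\le a^3\lambda_i$. Draws at light queues still consume tokens, but they no longer take real agents.

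Let $g_j=\sum_{i\text{ light}}x_{ij}/\gamma_j$. A type-$j$ customer is *released* according to the following rule.

- If $g_j\ge a$, it is released when it issues a selected request at a light queue.
- If $g_j<a$, it is released independently with probability $g_j$. Its request, if any, is still processed, but any agent obtained is discarded.

A released customer is offered to the light queue $i$ with probability $x_{ij}/(g_j\gamma_j)$, and is matched if $L_i>0$. Any other customer is matched if its request is selected and successful.

**Cost.** Under either rule, type-$j$ customers are released at long-run rate $g_j\gamma_j$. So offers on an edge $\{i,j\}$ with $i$ light have rate $x_{ij}$. On every other edge, selected requests have rate $x_{ij}$. Hence $c(\pi)\le c\cdot x\le c^*$.

**Throughput.** Selected requests at a short queue always succeed. At a long queue that is not light, Lemma 5 applies unchanged, so they succeed at rate at least $\beta x_i-\delta\lambda_i\ge(1-6a)x_i$. In both cases, releases cancel at most a fraction $a$ of these matches.

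Now let $i$ be light. At every time, offers to $i$ have intensity at most $\sum_jx_{ij}/a=x_i/a\le a^2\lambda_i$. Thus $L_i$ stochastically dominates a birth-death chain with birth rate $\lambda_i$ and death rate $a^2\lambda_i+\mu_i\ell$ in state $\ell\ge1$. By detailed balance between states 0 and 1, that chain is empty with stationary probability at most $a^2+1/\rho_i\le2a^2$. Offers are therefore lost at rate at most $(x_i/a)\cdot2a^2=2ax_i$.

Altogether, $\tau(\pi)\ge(1-7a)|x|\ge(1-12a)\tau^*\ge(1-\varepsilon)\tau^*$. ∎

On an arbitrary target, this algorithm either returns such a policy or certifies, by infeasibility of the LP, that the target is unattainable. The vertex-cover construction of Yan and Varma (2026) shows that this task needs exponential time in $n$. Appendix B gives the short adaptation to our objective.

**Proposition 2.** *Assume Gap-ETH. There is $\varepsilon_0>0$ such that no algorithm running in time $2^{o(n)}\mathrm{poly}(|\mathcal I|)$ can distinguish instances where $(c^*,\tau^*)$ is attainable from instances where $(c^*,(1-\varepsilon_0)\tau^*)$ is not. This holds even for one-sided networks with all $\mu_i=1$.*

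## 5 Conclusion

With a constant number of queues, pairwise dynamic matching admits an FPTAS for every compatibility graph and all abandonment rates. Two questions remain open.

**Multi-way matches.** The Token LP extends to matches of three or more agents, but our treatment of rare states through balanced networks uses pairs.

**Dependence on the accuracy.** Proposition 2 does not exclude a running time of the form $f(n)\cdot\mathrm{poly}(1/\varepsilon,|\mathcal I|)$.

## Appendix A: Additional Proofs from Section 2

### A.1 Proof of Lemma 1

Let $\pi$ achieve $x$ in $\mathcal I$. In this proof, $\lambda_i$ and $\rho_i$ refer to $\mathcal I$.

In $\mathcal I'$, simulate additional *phantom* type-$i$ agents at rate $a\lambda_i$. Run $\pi$ on the real and phantom agents without revealing which are which. On each unchanged edge, execute the matches of $\pi$ that involve no phantom. This retains a fraction at least $(1-a)^2$ of them.

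Consider a replaced edge $e=\{i,i'\}$. Write $\lambda,\mu,\rho$ for the parameters of $i'$, and let $\gamma=a\lambda_i/n$. When $\pi$ matches on $e$ and the type-$i'$ agent is real, move that agent to a holding area for $e$. Each arrival of $j_e$ is matched to a held agent, if there is one.

Let $H$ be the number of held agents at a uniformly random time in $[0,T]$. Matches cannot outnumber arrivals, so $\gamma\Pr[H>0]\le\lambda$. Also, $H$ is at most the number of type-$i'$ agents whose patience has not expired, so $\mathbb E[H^2]\le\rho+\rho^2$. By Cauchy–Schwarz and the failure of (2), held agents abandon at rate
$$\mu\,\mathbb E[H]\le\mu\sqrt{(\rho+\rho^2)\frac\lambda\gamma}=\lambda\sqrt{\frac{\lambda+\mu}{\gamma}}\le\lambda\sqrt{\frac{2n\eta}{a}}=\frac{a\lambda}{4n^2}.$$
The expected number still held at time $T$ is at most $\rho$. So edge $e$ achieves rate at least $(1-a)x_e-a\lambda/(4n^2)$.

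Since $\gamma\ge\max\{\lambda,\mu\}$, inequality (1) gives $r_e\ge(1-a)\lambda/3\ge\lambda/4$ in $\mathcal I'$. There are at most $n^2$ replaced edges. Run the single-edge policy of each with probability $a/n^2$, and otherwise run the simulation. This makes up the additive loss and achieves $(1-a)^3x\ge(1-3a)x$. ∎

### A.2 Proof of Lemma 3

We first exhibit some simple points of $\mathcal P$. We then show that a small multiple of them covers all the requests lost to the cap.

**Step 1: Simple points.** Fix a queue $i$ and put $\sigma=\min\{1,\rho_i\}/4$. Let $z_{\mathbf 1_i}=\sigma$ and $z_0=1-\sigma$. By (3), $\mu_i\sigma\le\alpha_i/4$.

*(A) A vector $v\ge0$ supported on the customer edges at $i$ lies in $\mathcal P$ if $v_{ij}\le\gamma_j\sigma$ for all $j$ and $|v|\le\lambda_i/2$.*

Use request flow $v$ in state $\mathbf 1_i$. Balance requires the admission flow $u_{0,i}=\mu_i\sigma+p_i|v|$. This is at most $3\alpha_i/4\le\alpha_iz_0$, so the solution is feasible.

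*(B) For each pair edge $e=\{i,i'\}$, the vector with entry $\mathrm{cap}(e)/8$ on $e$ and zero elsewhere lies in $\mathcal P$.*

Order the endpoints so that $p_i\le p_{i'}$, and so that $\mu_i\le\mu_{i'}$ if both are short. Then $y=\mathrm{cap}(e)/8$ satisfies $y\le\lambda_i/2$ and $y\le\lambda_{i'}\sigma/2$. Use request flow $y$ in state $s_e$.

The flow leaving $s_e$ is at most $2p_{i'}y\le\alpha_{i'}\sigma$, so it can be supplied by admitting type-$i'$ tokens in state $\mathbf 1_i$. When a request consumes only the first token, discard the second. A total flow $p_iy$ then passes from $s_e$ to $0$, and the rest returns to $\mathbf 1_i$. Setting $u_{0,i}=\mu_i\sigma+p_iy\le\alpha_iz_0$ balances all states. This also works when $i=i'$.

**Step 2: Imposing the cap.** Let $x\in\mathcal P_\infty$. Smooth its solution and run the token chain from the empty state. By Fatou's lemma, the long-run request rates are at least $(1-a)x$.

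Realize the chain with individual tokens. Each type-$i$ token has a hidden exponential lifetime and an independent hidden geometric number of uses, with mean $1/p_i$. Requests and discards choose the oldest available tokens.

A token is *alive* until its lifetime ends, even if it was rejected or removed earlier. It is a *ghost* if at least $N$ other tokens are alive when it arrives. A request is *spoiled* if it points at a ghost.

At most $N$ non-ghost tokens are ever present. Record the expected time fractions and flows of the non-ghost token vector over $[0,T]$. Count only unspoiled requests as requests, and count non-ghost tokens consumed by spoiled requests as discards. These bounded quantities satisfy (L1)–(L3), and they satisfy (L4) up to an error of $1/T$.

Passing to a limit point gives $x'\in\mathcal P$ with
$$(1-a)x\le x'+f,\tag{5}$$
where $f$ is the limiting vector of spoiled request rates.

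**Step 3: Spoiled requests.** The number of alive tokens is Poisson with mean at most $2n\kappa$. By a Chernoff bound, it is at least $N-1$ with probability at most
$$\exp\big(2n\kappa(\mathrm e-1)-N+1\big)\le\delta_0:=\exp(-2n\kappa).$$
We apply the Mecke formula for one and two points (Last and Penrose 2017, Theorem 4.4). It says that, given one or two tokens, the remaining tokens form an independent copy of the process. Hence:

- type-$i$ ghosts arrive at rate at most $\delta_0\alpha_i$;
- the expected number of alive type-$i$ ghosts is at most $\delta_0\kappa_i$;
- pairs consisting of a type-$i$ ghost and a different type-$i'$ token with overlapping lifetimes form at rate at most $\delta_0\alpha_i\alpha_{i'}(1/\mu_i+1/\mu_{i'})$.

The number of uses of a token is independent of all arrival times and lifetimes. So requests point at type-$i$ ghosts at total rate at most
$$\delta_0\alpha_i/p_i\le2\delta_0\lambda_i.\tag{6}$$

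*Customer edges.* By the second bound and (3), $f_{ij}\le\gamma_j\delta_0\kappa_i\le2\kappa\delta_0\gamma_j\min\{1,\rho_i\}$. Together with (6) and (A), this shows that the restriction of $f$ to the customer edges at $i$ lies in $8\kappa\delta_0\mathcal P$.

*Pair edges.* Let $f'$ be the rate of requests on $e=\{i,i'\}$ that point at a ghost at endpoint $i$. Charging each such request to its other token gives
$$f'\le\delta_0\,\alpha_i\,\frac{\alpha_{i'}}{p_{i'}}\Big(\frac1{\mu_i}+\frac1{\mu_{i'}}\Big).\tag{7}$$
We compare $f'$ with each of the three terms of $\mathrm{cap}(e)$.

- By (6), $f'\le2\delta_0\lambda_i$.
- By (7) and (3), $f'\le8\delta_0\lambda_i\lambda_{i'}/\min\{\mu_i,\mu_{i'}\}$.
- If $\lambda_{i'}\ge\eta\lambda_i$, then (6) gives $f'\le2\delta_0\lambda_{i'}/\eta$. Otherwise $\mu_{i'}\ge\eta\lambda_i$ by (2), and (7) gives $f'\le2\delta_0\lambda_{i'}(2\kappa+2/\eta)$.

Thus $f'\le8\kappa\delta_0\,\mathrm{cap}(e)/\eta$. Summing over both endpoints and using (B), the restriction of $f$ to $e$ lies in $(128\kappa\delta_0/\eta)\mathcal P$.

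**Step 4: Conclusion.** There are $n$ queues and at most $n^2$ pair edges. Using $a^{-4}\le\kappa^2$ and $\kappa\ge4352$,
$$8n\kappa\delta_0+\frac{128n^2\kappa\delta_0}{\eta}\le\frac{4352\,n^7\kappa\,\delta_0}{a^3}\le a\,(n\kappa)^7\exp(-2n\kappa)\le a.$$
Since $\mathcal P$ is convex and down-closed, $f\in a\mathcal P$. Then (5) gives $(1-a)x\in(1+a)\mathcal P$, and hence $(1-2a)x\in\mathcal P$. ∎

## Appendix B: Proof of Proposition 2

We use a standard consequence of Gap-ETH (Dinur 2016, Manurangsi and Raghavendra 2017) and the linear-size reductions of Papadimitriou and Yannakakis (1991). There are constants $\Delta\ge1$ and $\zeta\in(0,1)$ with the following property. Given $K\le n$ and an $n$-vertex graph of maximum degree at most $\Delta$, no $2^{o(n)}$-time algorithm distinguishes whether its vertex cover number $\mathrm{vc}$ is at most $K$ or at least $K+\zeta n$.

Let the graph have $M$ edges, and put $\Lambda=\lceil12(\Delta+1)^2/\zeta\rceil$. Following Yan and Varma (2026), create:

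- for each vertex, a queue with $(\lambda_i,\mu_i)=(\Lambda,1)$;
- for each graph edge, a customer type of rate 1, adjacent to its two endpoints at cost 0;
- one flexible customer type of rate $n\Lambda^2$, adjacent to all queues at cost 1.

With $\omega=(\Delta+1)^2n/\Lambda$, set $\tau^*=n\Lambda-K-\omega$ and $c^*=n\Lambda-K-M+\omega$.

Suppose $\mathrm{vc}\le K$, and fix a cover of size exactly $K$. Send each edge customer to a fixed endpoint in the cover. Send each flexible customer to a uniformly random queue, but never let it take the last agent of a cover queue.

By detailed balance, a cover queue is empty with probability at most $(\Delta+1)/\Lambda$. In every queue, the number of agents available to flexible customers is dominated by an M/M/1 queue with mean $1/(\Lambda-1)$. The throughput equals $n\Lambda$ minus the mean number of waiting agents, so it is at least $\tau^*$. The cost equals the throughput minus the rate of served edge customers, so it is at most
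$$n\Lambda-(K+M)\Big(1-\frac{\Delta+1}{\Lambda}\Big)\le c^*.$$

Suppose instead that $\mathrm{vc}\ge K+\zeta n$. At every time, the number of nonempty queues plus the number of graph edges with two empty endpoints is at least $\mathrm{vc}$. Twice the throughput minus the cost counts all matches once and matches of edge customers once more. Every policy therefore satisfies
$$2\tau(\pi)-c(\pi)\le n\Lambda+M-K-\zeta n.$$
On the other hand, for $\varepsilon_0=\zeta/(4\Lambda)$,
$$2(1-\varepsilon_0)\tau^*-c^*\ge n\Lambda+M-K-3\omega-\frac{\zeta n}2\ge n\Lambda+M-K-\frac{3\zeta n}4 .$$
So $(c^*,(1-\varepsilon_0)\tau^*)$ is not attainable. ∎
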